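\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ga}{\Gamma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the completion of partial projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a partial projective plane of order $n$ can be completed to a projective plane of the same order. Dow showed that there is at most one completion if there are at least $n^2-n+2$ blocks, but existence was known only from about $n^2-0.618n$ blocks onwards, by a theorem of Metsch. For large $n$ we determine what happens in the whole of Dow's range. The only possible obstruction is a structure containing a biplane, which requires $8n+1$ to be a square. Thus $n^2-n+2$ blocks suffice for all other large $n$, and $n^2-n+\sqrt{2n}+2$ blocks suffice for every large $n$. The proof examines the claws and cliques in the graph of unjoined pairs, together with the incidence matrix of these cliques.
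\end{abstract}

\section{Introduction and statement of results}

A {\it partial projective plane of order $n$} is a set $X$ of points with a family $\cF$ of subsets, called blocks, which has the following properties.

\begin{itemize}
\item[(i)] There are $n^2+n+1$ points, and every block contains $n+1$ of them.
\item[(ii)] Any two distinct blocks have exactly one point in common.
\end{itemize}

There are at most $n^2+n+1$ blocks, with equality precisely for projective planes. We call $\cF$ {\it completable} if it is contained in the set of lines of a projective plane of order $n$ on $X$, and {\it maximal} if no block can be added to it. A classical problem asks how many blocks force $\cF$ to be completable. In dual form, this is the problem of embedding linear spaces with few lines in projective planes; see \cite{metsch} for background, and \cite{hmy} for an application to graphs without $4$-cycles.

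Vanstone \cite{vanstone} showed that $n^2$ blocks are enough, and Dow \cite{dow} that more than $n^2-2\sqrt{n+3}+6$ are enough. Dow also proved that a completion is unique, if it exists, whenever there are at least $n^2-n+2$ blocks. The best existence theorem known to us is due to Metsch. We quote it from \cite[Sec.~2.2]{hmy}.

\begin{theorem}[\cite{metsch}]\label{old}
If $n\ge 3900$, then every partial projective plane of order $n$ with more than
\[
n^2-\frac{\sqrt5-1}{2}\,n+17\sqrt{n/5}
\]
blocks is completable.
\end{theorem}

This leaves open the lower part of Dow's range. To describe what happens there we need a definition. Let $k\ge4$ and $n=\binom{k-1}{2}$. A {\it biplanar structure} of order $n$ has $n^2+n+2$ points and equally many lines. Of these, $n+k$ points and $n+k$ lines are called {\it special} and the others {\it ordinary}, and the following hold.

\begin{itemize}
\item[(a)] Special lines have $n+2$ points and ordinary lines have $n+1$. Two special lines meet in exactly two points, and any other two lines in exactly one.
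\item[(b)] Special points are on $n+2$ lines and ordinary points are on $n+1$. Two special points are on exactly two common lines, and any other two points on exactly one.
\end{itemize}

Counting the points on the lines through a given point shows that a special point is on $k$ special lines and an ordinary point is on one. The dual statements hold as well. Hence the special points and lines form a biplane, that is, a symmetric $2$-$(n+k,k,2)$ design. Now delete a special point $\infty$, and keep the ordinary lines which missed $\infty$ and the special lines which contained it. The result is a partial projective plane of order $n$ with $n^2-n+k$ blocks, which we call a {\it truncation}. Our main result is as follows.

\begin{theorem}\label{main}
There is a constant $n_0$ such that, for $n\ge n_0$, every maximal partial projective plane of order $n$ with at least $n^2-n+2$ blocks is a projective plane or a truncation of a biplanar structure. Conversely, every truncation with $k\ge6$ is maximal.
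\end{theorem}

This has two consequences, the second being the dual form of the first.

\begin{corollary}\label{bound}
Let $n\ge n_0$. Every partial projective plane of order $n$ with more than $n^2-n+\frac12(3+\sqrt{8n+1})$ blocks is completable. All those with at least $n^2-n+2$ blocks are completable if and only if there is no biplanar structure of order $n$. In particular, they are all completable if $8n+1$ is not a square.
\end{corollary}

\begin{corollary}\label{linear}
Let $n\ge n_0$, and suppose that there is no biplanar structure of order $n$. Consider a linear space with at least $n^2-n+2$ points, not all collinear, and at most $n^2+n+1$ lines. If every point is on at most $n+1$ lines, then the space embeds in a projective plane of order $n$.
\end{corollary}

Our proof shares its first two steps with the plan of Guo, Koolen, Markowsky and Park \cite{gkmp} for pseudo-generalized quadrangles: bound the claws by inclusion-exclusion, obtain large cliques, and then use the Gram matrix and rank of the vertex-clique incidence matrix to determine these cliques exactly. The first two steps go back to Bruck \cite{bruck} and Bose \cite{bose}, and the plan was applied to general strongly regular graphs in \cite{klmp}. The new difficulty is that our graph is far from regular. Two non-adjacent vertices may have more than $n$ common neighbors, and so a large clique cannot simply be extended through them.

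Section 2 contains the proofs. In Section 3 we discuss biplanar structures and list the parameters for which the required biplane is known.

\section{Proofs}

{\bf Proof of Theorem \ref{main}}

Put $N=n^2+n+1$, and let $\cF$ be maximal with $N-\delta$ blocks, where $1\le\delta\le 2n-1$. We must show that $\cF$ is a truncation. Throughout, $n$ is large, and all $O$- and $o$-estimates are uniform in $\cF$.

Let $r(y)$ be the number of blocks through $y$, and call $d(y)=n+1-r(y)\ge0$ the {\it weight} of $y$. A point of weight $i$ is an {\it $i$-point}. For any function $f$ on points we write $f(Y)=\sum_{y\in Y}f(y)$. Let $G$ be the graph on $X$ in which two points are adjacent when no block contains both. The neighborhood $\Ga(y)$ has $nd(y)$ elements, and blocks are cocliques. Let $M$ be the adjacency matrix of $G$ with the weights placed on the diagonal. The first lemma collects standard counts.

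\begin{lemma}\label{count}
\begin{itemize}
\item[(a)] Every block $F$ has $d(F)=\delta$, and a point $y\notin F$ has exactly $d(y)$ neighbors in $F$.
\item[(b)] $M^2=nM+dd^T$. Thus distinct points $y,z$ have $d(y)d(z)$ common neighbors if they are non-adjacent, and $n-1+(d(y)-1)(d(z)-1)$ if they are adjacent.
\item[(c)] $d(\Ga(y))=d(y)(n+\delta-d(y))$ and $\sum_y d(y)(d(y)-2)=\delta(\delta-n-2)$.
\end{itemize}
\end{lemma}

{\bf Proof:} We have $\sum_{y\in F}(r(y)-1)=N-\delta-1$, and the blocks through a point $y\notin F$ meet $F$ in $r(y)$ distinct points. This gives (a). For the block-point incidence matrix $R$ we therefore have $Rd=\delta\one$ and $RM=\one d^T$. Also $M=nI+J-R^TR$ and $M\one=(n+1)d$. Hence
\[
M^2=nM+(n+1)\one d^T-rd^T=nM+dd^T .
\]
Since $d(X)=\delta(n+1)$, we get in the same way $Md=(n+\delta)d$. This is the first formula in (c). Summing its entries gives $\sum_y d(y)^2=\delta(n+\delta)$, and the second formula follows. \qed

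\medskip
Call a point {\it small} if $d(y)\le n^{1/5}$ and {\it large} otherwise. Call it {\it poor} if $r(y)\le n^{9/10}$. Let $z_0(F)$ be the number of $0$-points in a block $F$.

\begin{lemma}\label{maximal}
\begin{itemize}
\item[(a)] There are no $1$-points, and every block $F$ satisfies
\[
2z_0(F)=2n+2-\delta+\sum_{y\in F,\ d(y)>0}(d(y)-2)>0 .
\]
\item[(b)] $G$ has no clique of order $n+1$.
\item[(c)] There is at most one poor point. There is a $2$-point, and it can be chosen adjacent to the poor point if there is one.
\end{itemize}
\end{lemma}

{\bf Proof:} If $d(y)=1$, then $\{y\}\cup\Ga(y)$ has $n+1$ points and meets every block once, contrary to maximality. The formula in (a) now restates $d(F)=\delta$.

Suppose that $C$ is a clique of order $n+1$, and let $F$ be a block. Choose a $0$-point $y\in F$. The $n+1$ blocks through $y$ cover $C$, and each contains at most one of its points. So $|F\cap C|=1$, and $C$ could be added to $\cF$. This proves (b).

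A $0$-point is joined to every other point by a block, and so
\begin{equation}\label{zero}
z_0(F)\le r(h)\qquad\mbox{whenever } h\notin F .
\end{equation}
Let $h,h'$ be distinct poor points. A block containing only one of them would violate (a) and (\ref{zero}). Thus both have weight at least $n$, and $\sum_yd(y)(d(y)-2)\ge2n(n-2)$. This contradicts Lemma \ref{count}(c), since $\delta\le2n-1$. Finally, by Lemma \ref{count}(c), the neighbors of any point of positive weight have average weight less than $3$. So they include a $2$-point. \qed

\medskip
Next we bound the claws with light leaves.

\begin{lemma}\label{claw}
If $S\subseteq\Ga(x)$ is a coclique with $d(S)\le\sqrt n$, then $|S|\le d(x)$.
\end{lemma}

{\bf Proof:} For $y\in\Ga(x)$ put $W_y=(\{y\}\cup\Ga(y))\cap\Ga(x)$. By Lemma \ref{count}(b), $|W_y|\ge n$, and $|W_y\cap W_z|\le d(y)d(z)$ for distinct $y,z\in S$. Inclusion-exclusion gives $nd(x)\ge n|S|-d(S)^2/2\ge n|S|-n/2$. \qed

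\medskip
A {\it grand clique} is a maximal clique of the graph induced on the small points which has order at least $3n/4$. The {\it hull} of a grand clique $C$ is the set $K$ of all points which are not poor and are equal or adjacent to each point of $C$. The small points of $K$ are exactly those of $C$, and each of them is adjacent to all other points of $K$. However, $K$ need not be a clique. A point $y\notin K$ which is not poor is non-adjacent to some point of $C$, and hence
\begin{equation}\label{few}
|\Ga(y)\cap C|\le d(y)n^{1/5}.
\end{equation}
In particular, two distinct grand cliques share at most $n^{2/5}$ points. They then share at most one, since two shared points would have at least $3n/2-n^{2/5}-2$ common neighbors, against Lemma \ref{count}(b).

\begin{lemma}\label{pencil}
Let $z$ be small and let $h\ne z$. Put $j=2$ if $h$ is adjacent to $z$, and $j=1$ otherwise. Let $K_1,\dots,K_j$ be the hulls of distinct grand cliques $C_1,\dots,C_j$ containing $z$. Then all but $6n^{7/10}$ of the blocks through $h$ contain a point of $K_1\cup\dots\cup K_j$ other than $h$.
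\end{lemma}

{\bf Proof:} As $F$ runs over the blocks through $h$, the sets $S_F=(F\cap\Ga(z))\setminus\{h\}$ are disjoint, with total weight at most $3n^{6/5}$. So all but $6n^{7/10}$ of them have weight at most $\sqrt n/2$. Take such a block $F$, and suppose that $F\setminus\{h\}$ misses every $K_i$. Then $z\notin F$, and $S_F$ is a coclique of order $d(z)+1-j$.

By (\ref{few}), at most $n^{7/10}$ points of $C_i$ have a neighbor in $S_F$. Choose $y_1\in C_1\setminus\{z\}$ with no neighbor in $S_F$. If $j=2$, then $y_1\notin K_2$, and by (\ref{few}) we can also choose $y_2\in C_2\setminus\{z\}$ with no neighbor in $S_F\cup\{y_1\}$. Adding these points to $S_F$ gives a coclique of order $d(z)+1$ and weight at most $\sqrt n$ in $\Ga(z)$. This contradicts Lemma \ref{claw}. \qed

\medskip
From now on, a {\it hull} means the hull of a grand clique which contains a $2$-point. Put $n'=n-7n^{4/5}$ and $\theta=n-14n^{4/5}$.

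\begin{lemma}\label{hulls}
\begin{itemize}
\item[(a)] Two distinct hulls which share a small point share no other point.
\item[(b)] Every $2$-point $x$ lies in exactly two hulls. Each has at least $n'$ small points, they meet only in $x$, and together they contain all neighbors of $x$ which are not poor.
\end{itemize}
\end{lemma}

{\bf Proof:} If $x$ is a $2$-point, then $d(\Ga(x))<6n$, so $x$ has fewer than $6n^{4/5}$ large neighbors. Every hull therefore has fewer than $6n^{4/5}$ large points.

Suppose that two hulls share a small point $z$ and another point $h$. By Lemma \ref{pencil}, all but $6n^{7/10}$ blocks through $h$ contain a further point of one of these hulls. Such a point is not adjacent to $h$, so it is large. Thus $r(h)=O(n^{4/5})$. But hulls contain no poor points, and this proves (a).

For (b), take a small $y_1\in\Ga(x)$. Every block through $y_1$ contains a second neighbor of $x$, so there is a small $y_2\in\Ga(x)$ which is distinct from $y_1$ and not adjacent to it. In the notation of Lemma \ref{claw}, the set $W_{y_1}\setminus W_{y_2}$ has at least $n'$ small points. None of them is adjacent to $y_2$, so by that lemma they form a clique. Thus $x$ and $y_1$ lie in a grand clique of order at least $n'$, and so do $x$ and $y_2$. Their hulls $K$ and $L$ are distinct, and $K\cap L=\{x\}$ by (a).

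Suppose that $h\in\Ga(x)$ is not poor and $h\notin K\cup L$. Then $h$ is non-adjacent to a small point of $K$ and to a small point of $L$. Applying Lemma \ref{pencil} twice, with $j=1$, we find a block through $h$ which meets both $K$ and $L$. This block contains three neighbors of $x$, which is impossible. Finally, any grand clique through $x$ lies in $K\cup L$, so it shares two points with one of our two grand cliques and is equal to it. \qed

\begin{lemma}\label{pairs}
Suppose that distinct points $y,z$ lie together in $m\ge1$ hulls. If they are non-adjacent, then both are large and $d(y)d(z)\ge m\theta$. If they are adjacent and $m\ge2$, then both are large and $d(y)d(z)\ge(m-1)\theta$.
\end{lemma}

{\bf Proof:} Both points are large by the definition of a hull in the first case, and by Lemma \ref{hulls}(a) in the second. By the same lemma, no two of the $m$ hulls share a small point. So $y$ and $z$ have at least $mn'$ common neighbors, and Lemma \ref{count}(b) gives the bounds. \qed

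\medskip
Let $H$ be the set of poor points, and let $\eta=|H|\in\{0,1\}$. Call a $2$-point {\it regular} if it is adjacent to every point of $H$. Fix a regular $2$-point $x$ with hulls $K$ and $L$, where $|K|\ge|L|$. By Lemma \ref{hulls},
\begin{equation}\label{column}
\one_K+\one_L+\one_H\ \mbox{ is the column of $M$ indexed by $x$,}
\end{equation}
and likewise at every regular $2$-point. Consequently
\begin{equation}\label{two}
|F\cap K|+|F\cap L|+|F\cap H|=2\qquad(F\in\cF),
\end{equation}
and we may write $|K|=n+1+\sigma$ and $|L|=n+1-\sigma-\eta$ with $\sigma\ge0$.

Let $\cP$ and $\cN$ be the sets of blocks meeting $K$ twice and $L$ twice, respectively, and put $P=|\cP|$. Let $p$ be the number of regular $2$-points in $L$, and $q$ the number in $K$, counting $x$ in both. At a regular $2$-point $y\in L$, let $K_y$ be the hull other than $L$. At a regular $2$-point $y\in K$, let $L_y$ be the hull other than $K$. Finally, let $\omega(Y)$ be the total weight of the large points in a set $Y$.

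\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] The $p$ hulls $K_y$ meet each block in as many points as $K$ does, and any two of them share $1+\sigma$ points. The $q$ hulls $L_y$ meet each block in as many points as $L$ does, and any two of them share $1-\sigma-\eta$ points.
\item[(b)] $p+q\ge(1-o(1))(\omega(K)+\omega(L)+\eta n)$.
\item[(c)] We have $P\ge1$, $\omega(K)^2\ge2\theta P$ and $\omega(L)^2\ge2\theta|\cN|$. Every $F\in\cP$ has $z_0(F)\ge(1-o(1))\sqrt{pn/2}$.
\item[(d)] Among the blocks through a $0$-point, those in $\cP$ outnumber those missing $K$ by exactly $\sigma$.
\end{itemize}
\end{lemma}

{\bf Proof:} The statements about blocks in (a) follow from (\ref{two}). For distinct regular $2$-points $y,z\in L$ we have $(M^2)_{yz}=n+4$. By (\ref{column}) this entry equals $|K_y\cap K_z|+2+|L|+\eta$, and so $|K_y\cap K_z|=1+\sigma$. The hulls $L_y$ are treated in the same way.

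By Lemma \ref{count}(c), $\sum_{y\in\Ga(x)}(d(y)-3)=2\delta-4n-4<0$. The only negative terms come from $2$-points, each of which contributes $-1$. There are at most $p+q+\eta n^{9/10}$ of them, since a poor point $h$ is non-adjacent to only $r(h)$ other points of $\Ga(x)$. A large point $y$ contributes $(1-o(1))d(y)$, and a poor point contributes $(1-o(1))n$. This gives (b).

By Lemma \ref{maximal}(b), $K$ is not a clique, so $P\ge1$. The bounds on $\omega(K)$ and $\omega(L)$ follow by summing Lemma \ref{pairs} over non-adjacent pairs. A block $F\in\cP$ meets each $K_y$ in a non-adjacent pair, so the same lemma gives $\omega(F)^2\ge2\theta p$. Lemma \ref{maximal}(a) now completes (c).

For (d), the $n+1$ blocks through a $0$-point partition $K$. \qed

\medskip
We can now determine the sizes of the two hulls.

\begin{lemma}\label{sigma}
We have $\sigma=1$ and $\eta=0$.
\end{lemma}

{\bf Proof:} Put $s=\sigma+\eta$, and suppose first that $s\ge2$. A block missing $L$ is in $\cP$ or meets $H$, and every $y\in L$ has $r(y)\le n-1$. Hence
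\[
(n-1)(n+1-s)\ge n^2-n+2-P-n^{9/10}.
\]
This gives $P\ge(1-o(1))n$, and so $\omega(K)\ge(\sqrt2-o(1))n$. But $p\le n$, and $q=1$ by Lemma \ref{local}(a). This contradicts Lemma \ref{local}(b).

Suppose next that $\sigma=\eta=0$, so that $K$ and $L$ play the same role. Take $F\in\cP$. By Lemma \ref{local}(d), each $0$-point of $F$ is on a block of $\cN$, and these blocks are distinct. Thus $|\cN|\ge(1-o(1))\sqrt{pn/2}$. As $p\le n+1$, we obtain
\[
\omega(L)\ge(1-o(1))(2pn^3)^{1/4}\ge(2^{1/4}-o(1))p .
\]
By symmetry $\omega(K)\ge(2^{1/4}-o(1))q$, and Lemma \ref{local}(b) is contradicted again.

Finally, suppose that $\sigma=0$ and $H=\{h\}$. Take $F\in\cP$. Then $h\notin F$ by (\ref{two}), so (\ref{zero}) and Lemma \ref{local}(c) give $p=o(n)$. Since $q\le n+1$, Lemma \ref{local}(b) gives $q=(1-o(1))n$ and $\omega(K)=o(n)$. Hence $P=o(n)$. The hulls $L_y$ are disjoint, so a block of $\cN$ would have at least $2q>n+1$ points. Thus $\cN$ is empty.

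A $0$-point of $F$ lies on a block $F'$ which misses $K$, and (\ref{two}) now forces $h\in F'$. By Lemma \ref{maximal}(a), $z_0(F')\ge(\frac12-o(1))n$. By Lemma \ref{local}(d), the $0$-points of $F'$ lie on distinct blocks of $\cP$. This contradicts $P=o(n)$. \qed

\medskip
So there are no poor points, every $2$-point is regular, $|K|=n+2$ and $|L|=n$.

\begin{lemma}\label{sizes}
The set $\cN$ is empty, and every $0$-point is on exactly one block of $\cP$. Moreover $p+P\ge n+2$, $p+q\ge1.4n$ and $2\le P\le0.6n$.
\end{lemma}

{\bf Proof:} The set $K$ contains $P$ non-adjacent pairs, and it meets each of the other $p-1$ hulls $K_y$ in a pair. Summing Lemma \ref{pairs} over the pairs in $K$ gives
\begin{equation}\label{omega}
\omega(K)^2\ge2\theta(P+p-1)\ge2\theta p .
\end{equation}
Hence $q\ge(1-o(1))\sqrt{2np}-p$. This expression is concave in $p$, and $1\le p\le n$, so $q\ge1.4\sqrt n$. A block of $\cN$ would meet the disjoint hulls $L_y$ in $q$ disjoint pairs, each of weight at least $2\sqrt\theta$ by Lemma \ref{pairs}. Its weight would exceed $\delta$. Thus $\cN$ is empty, no block misses $K$, and Lemma \ref{local}(d) gives the statement on $0$-points.

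Now $r(L)=N-\delta-P$, that is, $d(L)=P+\delta-1$. Since $d(L)\ge2p+3(n-p)$, we get $p+P\ge3n+1-\delta\ge n+2$, and in particular $P\ge2$. By (\ref{omega}), $\omega(K)\ge(\sqrt2-o(1))n$, so $p+q\ge1.4n$. Finally, $d(K)+d(L)=2(n+\delta)$ by Lemma \ref{count}(c). Therefore
\[
2n+\delta+1-P=d(K)\ge2(n+2)+(1-o(1))\omega(K),
\]
which gives $P\le0.6n$. \qed

\medskip
Form a graph on the hulls by joining the two hulls at each $2$-point, and consider the component containing $K$ and $L$. By (\ref{column}) and (\ref{two}), this component is bipartite. One part, $\cK$, consists of sets of size $n+2$ which meet each block as often as $K$ does. The other part, $\cL$, consists of sets of size $n$ which meet each block as often as $L$ does. We have $|\cK|\ge p$ and $|\cL|\ge q$.

\begin{lemma}\label{gram}
Two distinct members of $\cK$ share two points, and two distinct members of $\cL$ are disjoint. A member of $\cK$ and a member of $\cL$ share one point.
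\end{lemma}

{\bf Proof:} For $A,B\in\cK\cup\cL$ put
\[
\varphi(A,B)=|A\cap B|-n[A=B]-\tfrac12(|A|+|B|)+n,
\]
where $[A=B]$ is $1$ if $A=B$ and $0$ otherwise. We must show that $\varphi=0$. It vanishes when $A$ and $B$ are equal or joined.

Let $K_i\in\cK$ and $L_i\in\cL$ be the hulls at a $2$-point $x_i$, for $i=1,2$. Then $M_{x_1x_2}=[K_1=K_2]+[L_1=L_2]$. By (\ref{column}), the identity $(M^2)_{x_1x_2}=nM_{x_1x_2}+4$ says that
\[
\varphi(K_1,K_2)+\varphi(K_1,L_2)+\varphi(L_1,K_2)+\varphi(L_1,L_2)=0 .
\]
So the function $B\mapsto\varphi(K_1,B)+\varphi(L_1,B)$ changes sign along every edge of the component. It vanishes at $K_1$, and hence everywhere. For fixed $B$, the function $A\mapsto\varphi(A,B)$ therefore changes sign along every edge. It vanishes at $B$, and hence everywhere. \qed

\medskip
We now define an incidence structure $\cS$ on the $N+1$ points of $X\cup\{\infty\}$.

\begin{itemize}
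\item The {\it long} lines are the members of $\cK$ and the sets $F\cup\{\infty\}$ with $F\in\cP$.
\item The {\it short} lines are the blocks outside $\cP$ and the sets $A\cup\{\infty\}$ with $A\in\cL$.
\end{itemize}

Long lines have $n+2$ points and short lines have $n+1$. By Lemmas \ref{sizes} and \ref{gram}, two long lines meet twice and any other two lines meet once. The Gram matrix of the lines is thus $nI+J+\chi\chi^T$, where $\chi$ marks the long lines. This is positive definite, so the incidence matrix has full row rank and there are at most $N+1$ lines.

Write the number of lines as $N+1-\Delta$, and the number of long lines as $n+1+\kappa$. Then $\Delta=\delta+1-|\cK|-|\cL|$. No two members of $\cK$ share a small point, so $|\cK|\le N/n'$. With Lemma \ref{sizes} we obtain
\begin{equation}\label{range}
0\le\Delta\le0.6n,\qquad 1\le\kappa\le n .
\end{equation}

For a point $y$ of $\cS$, let $n+1-\rho(y)$ be the number of lines through $y$, and let $1+g(y)$ be the number of long lines through $y$. Counting incidences gives the following sums.
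\begin{equation}\label{sums}
\begin{array}{l|c|c}
 & \mbox{sum of } g & \mbox{sum of }\rho\\ \hline
\mbox{over a short line} & \kappa & \Delta-1\\
\mbox{over a long line} & 2n+2\kappa & \Delta-1-\kappa\\
\mbox{over all points} & 2n+\kappa(n+2) & (n+1)(\Delta-1)-\kappa
\end{array}
\end{equation}

\begin{lemma}\label{cover}
Every point $y$ of $\cS$ has $g(y)\ge0$, and $g(y)=0$ implies $\rho(y)=0$.
\end{lemma}

{\bf Proof:} We have $g(\infty)=P-1\ge1$. For $y\in X$, let $\tau(y)$ be the number of members of $\cK\cup\cL$ containing $y$, so that $\rho(y)=d(y)-\tau(y)$. Let $U(y)$ be the set of points of $\cS$, other than $y$, which lie on no line with $y$.

We claim that a small point $y$ either has $\rho(y)\ge2$, or has $\rho(y)=g(y)=0$ and $U(y)=\emptyset$. It lies in at most one member of $\cK$ and at most one of $\cL$, so there are three cases.

If $\tau(y)=0$, then either $d(y)\ge2$, or $y$ is a $0$-point and Lemma \ref{sizes} applies. If $\tau(y)=1$, then $y$ is not a $2$-point, so $d(y)\ge3$. Suppose that $\tau(y)=2$, with $y\in K'\in\cK$ and $y\in L'\in\cL$. If $d(y)=2$, the second alternative holds. If $d(y)=3$, then $\{y\}\cup(\Ga(y)\setminus(K'\cup L'))$ has $n+1$ points. By Lemma \ref{count}(a) and (\ref{two}) it meets every block once, contrary to maximality. If $d(y)\ge4$, then $\rho(y)\ge2$. This proves the claim.

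Now suppose that some $y\in X$ has $g(y)\le0$ and $\rho(y)\ge2$, and write $\rho=\rho(y)$. The lines through $y$ meet only in $y$. Subtracting their contributions from the totals, and using (\ref{range}) and (\ref{sums}), we find that $|U(y)|=n\rho-g(y)\ge n\rho$ and
\begin{equation}\label{upper}
\sum_{z\in U(y)}\rho(z)=\rho(n+\Delta-1-\rho)+\kappa g(y)\le1.6n\rho .
\end{equation}

We bound the same sum from below. A small $z\in U(y)$ has $\rho(z)\ge2$, by the claim. A large $z$ is adjacent to all small points of each member of $\cK$ containing it. Hence $\tau(z)\le1+nd(z)/n'$, and so $\rho(z)\ge2-O(n^{-1/5})d(z)$. The set $U(y)\setminus\{\infty\}$ lies in $\Ga(y)$, which has weight at most $3nd(y)\le6n\rho$, because $\tau(y)\le2$. Finally $|\cL|\le n+1$, as its members are disjoint, so $\rho(\infty)\ge-P\ge-0.6n$. The sum is therefore at least
\[
2(n\rho-1)-0.6n-o(n)\rho\ge(1.7-o(1))n\rho,
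\]
which contradicts (\ref{upper}).

So every $y\in X$ with $g(y)\le0$ has $\rho(y)\le1$. Such a point has $d(y)\le3$, and the claim shows that $\rho(y)=g(y)=0$. \qed

\begin{lemma}\label{last}
The structure $\cS$ is biplanar, and $\infty$ is a special point.
\end{lemma}

{\bf Proof:} Every point lies on a short line. Indeed, if all blocks through $y\in X$ are in $\cP$, then they all miss $L$, so $y\in L$ by the definition of a hull. By (\ref{sums}) and Lemma \ref{cover}, it follows that $0\le g(y)\le\kappa$ for all $y$. Put
\[
t=2n+\kappa,\qquad u(y)=\rho(y)+\frac{\kappa g(y)}{t},\qquad w(y)=\rho(y)+\frac{g(y)^2}{t},
\]
so that $w(y)\le u(y)$.

Fix $y$, and for $z\ne y$ let $1+f(z)$ be the number of lines containing $y$ and $z$. Two lines through $y$ meet again exactly when both are long. Together with (\ref{sums}), this gives
\begin{align*}
\sum_{z\ne y}f(z)^2&=n\rho(y)+g(y)^2,\\
\sum_{z\ne y}f(z)g(z)&=g(y)(n+\kappa+\rho(y))-\kappa\rho(y),\\
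\sum_{z\ne y}g(z)^2&=2n^2+3n\kappa+2\kappa^2-g(y)^2 .
\end{align*}
The last formula comes from summing $g$ over all long lines. Expanding, and using $t^2-(3n+2\kappa)t+2n^2+3n\kappa+\kappa^2=0$, we get
\begin{equation}\label{square}
\sum_{z\ne y}\Big(f(z)-\frac{g(y)g(z)}{t}\Big)^2=nw(y)+u(y)^2-w(y)^2 .
\end{equation}
If $u(y)<0$, then $w(y)\le u(y)<0$ and the right side is negative. Hence $u\ge0$ everywhere.

By (\ref{sums}), $u$ has the same sum $c=\Delta-1+\kappa^2/t$ on every line, long or short, and its total sum is $(n+1)c$. By Lemma \ref{cover}, $u$ vanishes at every point which is on fewer than two long lines. Summing $u$ over the long lines therefore gives
\[
(n+1+\kappa)c\ge2(n+1)c .
\]
Since $\kappa\le n$ and $c\ge0$, we have $c=0$. Thus $u$ is identically zero.

Let $B=\{y:g(y)>0\}$. On $B$ the integer $\rho(y)=-\kappa g(y)/t$ is at most $-1$, and elsewhere $\rho(y)=0$. Every short line meets $B$, because $\kappa>0$, and the sum of $\rho$ over it is $\Delta-1\ge-1$. It follows that $\Delta=0$ and that every short line meets $B$ exactly once. Moreover $\rho=-1$ and $g=\kappa$ on $B$, so $\kappa^2=t$.

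With $k=\kappa+1$, this last equation says that $n=\binom{k-1}{2}$. There are $n+k$ long lines, and $|B|=n+k$ by (\ref{sums}). Finally, $w$ is identically zero, so (\ref{square}) shows that two points are on two common lines if both are in $B$, and on one otherwise. Thus $\cS$ is biplanar, with the long lines and the points of $B$ being special. We have $\infty\in B$ because $P\ge2$. \qed

\medskip
The first assertion of Theorem \ref{main} is now assembled as follows.

\begin{itemize}
\item Lemmas \ref{maximal}--\ref{hulls} provide a $2$-point whose neighborhood, apart from at most one poor point, splits into two hulls.
\item Lemmas \ref{pairs}--\ref{sizes} show that there is no poor point and that these hulls have sizes $n+2$ and $n$.
\item Lemma \ref{gram} allows us to adjoin hulls to $\cF$, together with a point $\infty$, to form $\cS$.
\item Lemmas \ref{cover} and \ref{last} show that $\cS$ is biplanar. By construction, $\cF$ is its truncation at $\infty$.
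\end{itemize}

For the converse, take a truncation at $\infty$ with $k\ge6$, and suppose that a block $T$ can be added. No two points of $T$ lie in an existing block. An ordinary point on a special line through $\infty$ is joined by blocks to all other points, so it is not in $T$. Each special point other than $\infty$ is on two of the $k$ special lines through $\infty$. Hence $T$ has exactly $k/2$ special points and $n+1-k/2$ ordinary points.

Each ordinary point of $T$ is on exactly two discarded lines, one special and one ordinary through $\infty$, and these meet only in that point. Any two ordinary points of $T$ share a discarded line, so they all lie on a single one. This line is not special, since a special line has only $n+2-k$ ordinary points. So it is an ordinary line through $\infty$, and the ordinary points of $T$ lie on distinct special lines. Each of these special lines must pass through any given special point of $T$. Thus $n+1-k/2\le k$, which is false for $k\ge6$. \qed

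\bigskip
{\bf Proof of Corollary \ref{bound}}

Extend the given family to a maximal one and apply Theorem \ref{main}. A truncation has $n^2-n+k$ blocks, where $k=\frac12(3+\sqrt{8n+1})$ must be an integer. If a biplanar structure of order $n$ exists, then its truncations are maximal and are not projective planes, so they are not completable. \qed

\bigskip
{\bf Proof of Corollary \ref{linear}}

We first arrange that there are exactly $N$ lines, with $n+1$ through each point. If every point is already on $n+1$ lines, we add empty lines. Otherwise some point is on at most $n$ lines. One of these, say $\ell$, has at least $n+1$ points, since there are more than $n(n-1)+1$ points in all. Considering a point off $\ell$ shows that $|\ell|=n+1$, that every such point is on $n+1$ lines, and that every line meets $\ell$. Add one-point lines at the points of $\ell$ until each is on $n+1$ lines. There are then $1+(n+1)n=N$ lines.

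In both cases the dual structure is a partial projective plane of order $n$ with at least $n^2-n+2$ blocks. Complete it by Corollary \ref{bound} and dualize again. \qed

\section{Concluding remarks}

We have not decided whether biplanar structures of large order exist. Theorem \ref{main} shows that, in Dow's range and for large $n$, the completion problem is equivalent to this question. If there are only finitely many biplanes, as has often been conjectured, then $n^2-n+2$ blocks suffice for every large $n$.

Deleting the special points and lines of a biplanar structure leaves an elliptic semiplane in the sense of Dembowski \cite{dembowski}, with $n^2+2-k$ points and $n$ points on each line. Deleting only the special points leaves a linear space with $n^2+n+2$ lines. A hypothetical linear space with that number of lines is discussed in \cite{metsch} and may be the same object, so we claim no novelty for the definition itself.

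The table gives the values $k\ge6$ for which a biplane is known. We know of no biplanar structure with any of these parameters. The converse part of Theorem \ref{main} does not require $n\ge n_0$, so any one of them would give a maximal partial projective plane with the stated number of blocks.

\[
\begin{array}{rrrrr}
k & n & \mbox{points} & \mbox{special points} & \mbox{blocks of a truncation}\\ \hline
6 & 10 & 112 & 16 & 96\\
9 & 28 & 814 & 37 & 765\\
11 & 45 & 2072 & 56 & 1991\\
13 & 66 & 4424 & 79 & 4303
\end{array}
\]

The constant $n_0$ is effective, but we have not computed it. It is large, so Theorem \ref{old} remains the better result for moderate $n$.

\end{document}
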